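\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\hd}[1]{\par\bigskip\noindent\textbf{#1.} }
\newcommand{\eop}{\hfill$\square$\par\bigskip}
\newenvironment{st}[1]{\hd{#1}\slshape}{\par\bigskip}

\begin{document}

\title{Schubert calculus and the torsion of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any compact connected Lie group of rank $n$, and let $h$ be integral
cohomology, complex $K$-theory, or a connective or integral Morava $K$-theory.
We prove that the torsion of $h^{*}(G)$ is the sum of $2^{n-1}$ copies of the
torsion of an explicit quotient of $h^{*}(G/T)$, which for integral cohomology
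is the Chow ring of $G$. We present the ring $h^{*}(G)$ by generators and
relations. We also give a closed formula for every group $H^{k}(G;\Z)$ in terms
of the type of $G$ and its fundamental group.

\begin{description}
\item[2020 Mathematics Subject Classification:] 57T10; 14M15; 55N20
\item[Key words and phrases:] Lie groups, Schubert calculus, Chow ring,
Bockstein spectral sequence, Koszul complex
\end{description}
\end{abstract}

\section{Introduction}

The cohomology of a compact Lie group $G$ over a field has long been known,
while the integral cohomology has been found one family at a time. Duan
\cite[Theorem B]{D} presented the integral cohomology rings of the five simply
connected exceptional groups by generators and relations, all obtained from
Schubert calculus on the flag manifold $G/T$. His argument rests on a special
feature of simply connected groups: their $p$-primary torsion is killed by $p$,
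and so can be read off from the mod $p$ cohomology. This feature is lost when
one changes the fundamental group or the cohomology theory. In this paper we
treat torsion of all orders, for all compact connected groups and for a class
of theories with principal coefficient rings. Theorems A and B give the groups
in closed form, and Theorem C gives the generators and relations.

Throughout, $G$ is compact and connected, $T$ is a maximal torus of dimension
$n\geq1$, and $X=G/T$.

\subsection{Preliminaries on the flag manifold}

\hd{Definition 1.1}Let $R$ be an $E_{\infty}$ ring spectrum such that $R^{*}$
is a domain concentrated in even degrees. Let $h$ be an associative unital ring
in the homotopy category of $R$-modules, and put $V=h^{*}$. We call $h$
\textsl{principal} if $V$ is a localization of a quotient of $R^{*}$, and is a
graded principal ideal domain but not a graded field.\eop

Examples with $h=R$ are $H\Z$ and $KU$. Examples with $R=MU_{(p)}$ are the
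connective Morava $K$-theories $k(m)$, where $V=\F_{p}[v_{m}]$, and the integral
Morava $K$-theories, where $V=\Z_{(p)}[v_{m}^{\pm1}]$; see \cite{St}. The prime
$p=2$ is allowed.

All modules are graded, and $N[a]$ denotes the kernel of $a$ on $N$. A
\textsl{prime} $\pi$ is a homogeneous prime element of $V$. We take one from
each class of associates, together with a lift to $R^{*}$.

Fix a complex orientation of $R$. A basis of the characters of $T$ gives line
bundles $\xi_{1},\ldots,\xi_{n}$ on $X$, with Chern classes
$\omega_{i}\in h^{2}(X)$. By the Schubert decomposition, $h^{*}(X)$ is a finite
free $V$-module concentrated in even degrees. Form the Koszul complex
\begin{equation}
K=h^{*}(X)\otimes\Lambda(\lambda_{1},\ldots,\lambda_{n}),\qquad
\deg\lambda_{i}=1,\quad d\lambda_{i}=\omega_{i}.
\end{equation}
The number of factors $\lambda_{i}$ is the \textsl{fiber degree}; the part of
$H(K)$ in fiber degree $i$ is $H_{i}(K)$. For a prime $\pi$ and $r\geq1$ put
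\begin{equation}
\A=H_{0}(K)=h^{*}(X)/\langle\omega_{1},\ldots,\omega_{n}\rangle,\qquad
M=H_{1}(K),\qquad M_{r}=H_{1}(K/\pi^{r}).
\end{equation}
A bar denotes reduction of coefficients. The map
$\tau:H(K/\pi^{r})\to H(K/\pi^{r+1})$ is induced by multiplication by $\pi$. The
Bockstein $\beta_{r}:H(K/\pi^{r})\to H(K)$ is $[z]\mapsto[\pi^{-r}dz]$, and
$\partial_{r}$ is its reduction mod $\pi^{r}$.

For $h=H\Z$ the ring $\A$ is the Chow ring of the complexification of $G$
\cite{G}. As a group it is generated by the Schubert classes, with relations
given by Chevalley's formula. In this case a class of degree $2w$ is said to
have \textsl{weight} $w$, and polynomials in $q$ count weights. We shall use the
following known facts. For i) and ii) see \cite{K} and \cite[Lemmas 1.2, 3.1,
Theorem 4.1, Table 2]{D}; for iii) see \cite{BB,IKT} and the tables of \cite{K}.

\begin{st}{Lemma 1.2}
Let $h=H\Z$ and let $p$ be a prime number.

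i) Over any field, the cohomology ring of $X$ has a homogeneous presentation
with equally many generators and relations.

ii) If $G$ is simple and simply connected, then $\A_{(p)}$ is generated by
classes of order $p$ whose weights are not powers of $p$ (in particular not
$1$). The Poincar\'{e} polynomial of $\A/p$ is given in Table 1, and is $1$ in
the cases not listed.

iii) Let $c$ be a central element of order $p$ in such a group. The nonzero
classes of weight $1$ in the mod $p$ Chow ring of $G/\langle c\rangle$ have
height $p^{a(c)}$, with $a(c)$ as in Table 2.
\end{st}

\begin{center}
Table 1. Here $[w,s]=(1-q^{ws})/(1-q^{w})$.\smallskip

\begin{tabular}{l|l||l}\hline
$p$ & $G$ & Poincar\'{e} polynomial of $\A/p$\\\hline\hline
$2$ & $Spin(N)$ & $\prod[w,2]$ over $0<w<N/2$, $w$ not a power of $2$\\
$2$ & $G_{2},F_{4},E_{6}$ & $[3,2]$\\
$2$ & $E_{7}$ & $[3,2][5,2][9,2]$\\
$2$ & $E_{8}$ & $[3,8][5,4][9,2][15,2]$\\\hline
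$3$ & $F_{4},E_{6},E_{7}$ & $[4,3]$\\
$3$ & $E_{8}$ & $[4,3][10,3]$\\\hline
$5$ & $E_{8}$ & $[6,5]$\\\hline
\end{tabular}\bigskip

Table 2. Here $\nu_{p}$ is the $p$-adic valuation, and $e(c)$ is $\nu_{p}$ of
the exponent of the center.\smallskip

\begin{tabular}{l||l|l}\hline
$G$, $c$ & $a(c)$ & $e(c)$\\\hline\hline
$SU(N)$ & $\nu_{p}(N)$ & $\nu_{p}(N)$\\
$Sp(N)$ & $\nu_{2}(N)+1$ & $1$\\
$Spin(N)$, $c=-1$ & $\lceil\log_{2}N\rceil-1$ & $2$ if $N\equiv2\bmod4$, else $1$\\
$Spin(4m)$, $c\neq-1$ & $\nu_{2}(m)+1$ & $1$\\
$E_{6}$ & $2$ & $1$\\
$E_{7}$ & $1$ & $1$\\\hline
\end{tabular}
\end{center}

\subsection{The additive structure of $h^{*}(G)$}

\begin{st}{Theorem A}
Let $h$ be principal, and let $\ell$ be the rank of the $V$-module $\A$. Then
$h^{*}(G)\cong H(K)$ as graded $V$-modules. Up to shifts in the degrees of the
cyclic summands,
\begin{equation}\label{main}
H_{i}(K)\cong V^{\binom{n}{i}\ell}\oplus(\Tors\A)^{\binom{n-1}{i}},\qquad
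h^{*}(G)\cong V^{2^{n}\ell}\oplus(\Tors\A)^{2^{n-1}}.
\end{equation}
If $V$ has characteristic $0$, then $\ell=1$.
\end{st}

For integral cohomology we evaluate every summand together with its degree.
Write the commutator subgroup of $G$ as $\widetilde{G}/\Gamma$, where
$\widetilde{G}=\prod G_{i}$ is a product of simply connected simple groups and
$\Gamma$ is a central subgroup, written additively. Let $l_{1},\ldots,l_{n}$ be
the degrees of the basic invariants of the Weyl group of $G$.

Fix a prime number $p$. For $\gamma=(\gamma_{i})\in\Gamma[p]$ let $a(\gamma)$ and
$e(\gamma)$ be the minima of $a(\gamma_{i})$ and $e(\gamma_{i})$ over the nonzero
components, with $a(0)=e(0)=\infty$. For $j\geq0$ define the $\F_{p}$-spaces
\begin{equation}\label{Gamma}
\begin{split}
\Gamma_{1,j}&=\{\gamma\in\Gamma[p]:a(\gamma)\geq1+j\},\\
\Gamma_{r,j}&=\{\gamma\in\Gamma[p]\cap p^{r-1}\Gamma:e(\gamma)\geq r+j\},\qquad r\geq2.
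\end{split}
\end{equation}
Let $\widetilde{P}(q)$ be the product of the polynomials of the $G_{i}$ in
Table 1, and put
\begin{equation}\label{P}
P_{1}(q)=\widetilde{P}(q)\prod_{j\geq0}[p^{j},p]^{\dim\Gamma_{1,j}},\qquad
P_{r}(q)=\prod_{j\geq0}[p^{j},p]^{\dim\Gamma_{r,j}}\quad(r\geq2).
\end{equation}

\begin{st}{Theorem B}
For each $r\geq1$ there are positive integers $d_{r,1},\ldots,d_{r,n}$, unique
up to order, such that
\begin{equation}\label{euler}
P_{r}(q)\prod_{i}(1-q^{d_{r,i}})=\prod_{i}(1-q^{l_{i}}).
\end{equation}
Put $b_{r}(t)=P_{r}(t^{2})\prod_{i}(1+t^{2d_{r,i}-1})$. The number of summands
$\Z/p^{r}$ in $H^{k}(G;\Z)$ is the coefficient of $t^{k}$ in
\begin{equation}\label{count}
\frac{t}{1+t}\bigl(b_{r}(t)-b_{r+1}(t)\bigr).
\end{equation}
\end{st}

The free part is counted by the classical polynomial $\prod(1+t^{2l_{i}-1})$.
Thus Theorem B determines every integral cohomology group of every compact
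connected Lie group. In particular, for $r\geq2$ there is a class of order
$p^{r}$ in $H^{*}(G;\Z)$ if and only if $\Gamma$ has an element of that order.

\subsection{The generators and relations of the ring $h^{*}(G)$}

Let $h_{r}$ be the theory $h$ with coefficients mod $\pi^{r}$. In Section 3 we
fix products on these theories and construct canonical inclusions
\[
\A\oplus M\subset h^{*}(G),\qquad\A/\pi^{r}\oplus M_{r}\subset h_{r}^{*}(G).
\]
The square of an element of $M$ lies in $\A$, and that of an element of $M_{r}$
lies in $\A/\pi^{r}$. These squares vanish if $h$ is commutative and $2$ is a
unit in $V$. For $h=H\Z$ they are given by Schubert calculus in Lemma 4.2.

\hd{Definition 1.3}Let $L$ be the tensor algebra of $M$ over $\A$, modulo the
relations $x\otimes x=x^{2}$ for all $x\in M$, homogeneous or not. Define $L_{r}$
in the same way from $M_{r}$ and $\A/\pi^{r}$. Reduction gives ring maps
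$L\to L_{r+1}\to L_{r}$. The map $\partial_{r}:M_{r}\to\A/\pi^{r}$ extends to an
$\A$-linear antiderivation $\partial_{r}$ of $L_{r}$. Let $r_{\pi}$ be least such
that $\pi^{r_{\pi}}$ kills the $\pi$-primary torsion of $\A$; it is zero for
almost all $\pi$.\eop

\begin{st}{Theorem C}
Let $h$ be principal. The $V$-algebra $h^{*}(G)$ is generated by $L$ and by
symbols $\C_{r}(u)$, one for each prime $\pi$, each $1\leq r\leq r_{\pi}$ and
each $u\in L_{r}$. The following relations, imposed for each $\pi$, form a
complete set.

i) $\C_{r}$ is additive, and
$\C_{r}(\bar{a}u\bar{b})=(-1)^{\deg a}a\,\C_{r}(u)\,b$ for $a,b\in L$.

ii) For $x,x'\in M_{r}$, with $x\wedge x'$ their product in $H_{2}(K/\pi^{r})$,
\[
\C_{r}(1)=0,\qquad\C_{r}(x)=\beta_{r}(x)\in\A,\qquad
\C_{r}(xx')=\beta_{r}(x\wedge x')\in M.
\]

iii) For $r<r_{\pi}$, $x\in M_{r}$ and $v\in L_{r+1}$,
\[
\C_{r}(\bar{v})=\pi\,\C_{r+1}(v),\qquad\C_{r}(x\bar{v})=\C_{r+1}(\tau(x)v).
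\]

iv) For $r\leq s\leq r_{\pi}$, $u\in L_{r}$ and $v\in L_{s}$,
\[
\C_{r}(u)\,\C_{s}(v)=\C_{r}(u\cdot\overline{\partial_{s}v}),\qquad
\C_{s}(v)\,\C_{r}(u)=(-1)^{\deg v+1}\C_{r}(\overline{\partial_{s}v}\cdot u).
\]
\end{st}

For simply connected $G$ and $h=H\Z$ only $r=1$ occurs, and the classes $\C_{I}$
of \cite{D} are the $\C_{1}(\theta_{I})$. The relations called $\mathcal{S}$ and
$\mathcal{D}$ there correspond to iv), and those called $\mathcal{R}$ and
$\mathcal{H}$ correspond to i).

The paper is organized as follows. Section 2 determines all pages of the
Bockstein spectral sequence of $K$. The key point is that the part of each page
in fiber degree $0$ is a Hopf algebra, hence a complete intersection. Section 3
passes from $K$ to $G$ and proves Theorem A. Theorems C and B are proved in
Sections 4 and 5. Section 6 discusses earlier work and the limits of the results.

\section{The homology of the Koszul complex}

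Fix a prime $\pi$ and put $k=V/\pi$. This is a field $k_{0}$ or a graded field
$k_{0}[u^{\pm1}]$. In the second case, setting $u=1$ is a faithful exact functor
on graded $k$-modules which preserves tensor products and dimensions. We use it
to apply the notions of ordinary commutative algebra over $k$.

\subsection{The algebras $\OO_{r}$}

Define finite local $k$-algebras with residue field $k$ by
\begin{equation}
\OO_{0}=h^{*}(X)/\pi,\qquad\OO_{r}=\A/(\pi\A+\A[\pi^{r-1}])\quad(r\geq1).
\end{equation}

\begin{st}{Lemma 2.1}
$\A$ is a commutative Hopf algebra over $V$. For $r\geq1$ the quotient $\OO_{r}$
is a Hopf algebra over $k$.
\end{st}

\noindent\textbf{Proof.} Let $Y_{m}$ be the homotopy fiber product of $m+1$
copies of $BT$ over $BG$. Each projection $Y_{m}\to BT$ has fiber $X^{m}$, and
both base and fiber have only even cells. Put $S=R^{*}(BT)$ and
$\mathcal{B}=R^{*}(Y_{1})$. By the Leray--Hirsch theorem $\mathcal{B}$ is finite
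and free over $S$ through either projection,
$R^{*}\otimes_{S}\mathcal{B}=R^{*}(X)$, and $R^{*}(Y_{m})$ is the $m$-fold tensor
power of the $S$-bimodule $\mathcal{B}$. Hence the projections, the diagonal and
the interchange make $(S,\mathcal{B})$ a Hopf algebroid. Its isotropy group at
the augmentation $S\to R^{*}$ is represented by
\[
R^{*}\otimes_{S}\mathcal{B}\otimes_{S}R^{*}
=R^{*}(X)/\langle\omega_{1},\ldots,\omega_{n}\rangle .
\]
This is therefore a Hopf algebra, and $\A$ is its base change to $V$.

For finitely generated $V$-modules $N,N'$ we have
\[
(N\otimes N')[\pi^{r-1}]\subseteq\pi(N\otimes N')
+N[\pi^{r-1}]\otimes N'+N\otimes N'[\pi^{r-1}].
\]
Indeed, we may take $N,N'$ to be $V/\pi^{s}$ and $V/\pi^{s'}$, where $V$ itself
counts as exponent $\infty$. If $\min(s,s')<r$, the right side is everything.
Otherwise the left side consists of multiples of $\pi$. Taking $N=N'=\A$ shows
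that the coproduct descends to $\OO_{r}$. The counit and the antipode clearly
descend as well.\eop

\begin{st}{Lemma 2.2}
For every $r\geq0$ the algebra $\OO_{r}$ is a complete intersection.
\end{st}

\noindent\textbf{Proof.} Over a perfect field a finite local commutative Hopf
algebra is a truncated polynomial algebra, and in characteristic $0$ it is the
field itself \cite[11.4, 14.4]{W}. Being a complete intersection descends along
field extensions, so Lemma 2.1 settles the case $r\geq1$.

The skeleton filtration of $\OO_{0}$ has associated graded ring
$H^{*}(X)\otimes k$. By Lemma 1.2 i) this is
$k[z_{1},\ldots,z_{m}]/\langle g_{1},\ldots,g_{m}\rangle$. Lifting the generators
gives a surjection $k[[z]]\to\OO_{0}$ whose kernel contains series $\tilde{g}_{i}$
with initial forms $g_{i}$. They generate the kernel, because
$\dim k[[z]]/\langle\tilde{g}\rangle\leq\dim k[z]/\langle g\rangle=\dim\OO_{0}$.\eop

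\begin{st}{Lemma 2.3}
Let $O$ be a finite local $k$-algebra with residue field $k$, and let
$f_{1},\ldots,f_{n}$ lie in its maximal ideal. Suppose that $O$ and
$O'=O/\langle f\rangle$ are complete intersections. Then the homology of the
Koszul complex of $f$ over $O$ is an exterior algebra over $O'$ on $n$ generators
of fiber degree $1$.
\end{st}

\noindent\textbf{Proof.} Write $O=k[[z_{1},\ldots,z_{m}]]/\langle g\rangle$ with
$g$ a regular sequence of length $m$, and lift $f$. The Koszul algebra of $(g,f)$
over $k[[z]]$ maps quasi-isomorphically to that of $f$ over $O$. Since $O'$ is
an Artinian complete intersection, the ideal $\langle g,f\rangle$ is minimally
generated by a regular sequence $g'$ of length $m$. As $k[[z]]$ is local, an
invertible linear change of generators turns $(g,f)$ into $(g',0,\ldots,0)$,
with $n$ zeros. The Koszul homology of this sequence is as stated.\eop

\subsection{The Bockstein spectral sequence of $K$}

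Put $B^{0}=K/\pi$, with differential $\partial_{0}=d$, and for $r\geq1$ put
\begin{equation}\label{B}
B^{r}=H(K/\pi^{r})\big/\bigl(\tau H(K/\pi^{r-1})+\overline{H(K)[\pi^{r-1}]}\bigr).
\end{equation}
These are the pages of the Bockstein spectral sequence of the differential
algebra $K$; compare \cite{Br}. Thus $B^{r}$ is a quotient ring of
$H(K/\pi^{r})$, and $\partial_{r}$ induces on it an antiderivation of fiber degree
$-1$ with homology $B^{r+1}$.

After localization at $\pi$, the complex $K$ is a sum of copies of $V$ and of
complexes $\pi^{s}:V\to V$. Hence a summand $V$ of $H_{i}(K)$ contributes one
dimension to every $B^{r}_{i}$. A summand $V/\pi^{s}$ of $H_{i}(K)$ contributes
one dimension to each of $B^{r}_{i}$ and $B^{r}_{i+1}$ for $r\leq s$, and these are
cancelled by $\partial_{s}$. Note also that $B^{r}_{0}=\OO_{r}$, and that
$B^{r}=(H(K)/\Tors)/\pi$ for large $r$.

\begin{st}{Theorem 2.4}
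For every $r\geq0$ the $\OO_{r}$-module $B^{r}_{1}$ is free of rank $n$, and $B^{r}$
is its exterior algebra over $\OO_{r}$.
\end{st}

\noindent\textbf{Proof.} For $r=0$ this is the definition of $K$. Assume it for
$r$, and let $x_{1},\ldots,x_{n}$ be a basis of $B^{r}_{1}$. The antiderivation
$\partial_{r}$ vanishes on $\OO_{r}$, so $(B^{r},\partial_{r})$ is the Koszul complex
of the elements $\partial_{r}x_{i}\in\OO_{r}$. Its homology in fiber degree $0$ is
$\OO_{r+1}\neq0$. Lemmas 2.2 and 2.3 now give the statement for $r+1$.\eop

By Nakayama's lemma, the basis of $B^{r}_{1}$ can be taken homogeneous. Call an
element of $H(K)$ or $H(K/\pi^{r})$ \textsl{elementary} if it lies in the subring
generated by the fiber degrees $0$ and $1$. Generators are always chosen
homogeneous in both degrees.

\begin{st}{Corollary 2.5}
i) The $\pi$-primary torsion of $H(K)$ is a direct sum of modules $V/\pi^{r}$,
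each generated by $\beta_{r}(u)$ for an elementary $u\in H(K/\pi^{r})$.

ii) The elementary elements of $H(K)$ map onto $H(K)/\Tors$.

iii) The formula for $H_{i}(K)$ in \eqref{main} holds.
\end{st}

\noindent\textbf{Proof.} i) By Theorem 2.4 the elementary elements of
$H(K/\pi^{r})$ map onto $B^{r}$. For each $r\geq1$ choose elementary $u$ such that
the $\partial_{r}u$ form a basis of $\partial_{r}B^{r}$. By the decomposition of $K$
above, the $\beta_{r}(u)$ for all $r$ give a basis of $\Tors H(K)$ mod $\pi$. So
they generate the $\pi$-primary torsion. Moreover $\pi^{r}\beta_{r}(u)=0$, and
$\dim\partial_{r}B^{r}$ is the number of summands $V/\pi^{r}$ of $H(K)$. Comparing
lengths shows that there are no other relations.

ii) By Theorem 2.4 for large $r$, the cokernel vanishes mod $\pi$ for every prime
$\pi$. It is finitely generated, hence zero.

iii) Theorem 2.4 gives $\dim B^{r}_{i}=\binom{n}{i}\dim\OO_{r}$. For large $r$ this
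shows that $H_{i}(K)$ has rank $\binom{n}{i}\ell$. Let $m_{i}$ be the number of
summands $V/\pi^{r}$ in $H_{i}(K)$. Then
\[
m_{i}+m_{i-1}=\dim B^{r}_{i}-\dim B^{r+1}_{i}
=\tbinom{n}{i}(\dim\OO_{r}-\dim\OO_{r+1})=\tbinom{n}{i}m_{0}.
\]
By induction on $i$ we get $m_{i}=\binom{n-1}{i}m_{0}$.\eop

\section{The algebras $h_{r}^{*}(G)$}

\subsection{Products and Bocksteins}

Put $h_{r}=h\wedge_{R}R/\pi^{r}$. The cofiber sequences defining the $R/\pi^{r}$
give reductions and maps $\tau$, $\beta_{r}$, $\partial_{r}$, denoted as before.

\begin{st}{Lemma 3.1}
The theories $h_{r}$ have associative unital products for which all reductions
are ring maps and $\partial_{r}$ is an antiderivation. For $a,b\in h^{*}(G)$,
$u\in h_{r}^{*}(G)$ and $v\in h_{r+1}^{*}(G)$,
\[
\beta_{r}(\bar{a}u\bar{b})=(-1)^{\deg a}a\beta_{r}(u)b,\quad
\beta_{r}(\bar{v})=\pi\beta_{r+1}(v),\quad
\beta_{r}(u\bar{v})=\beta_{r+1}(\tau(u)v).
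\]
If $h$ is commutative and $2$ is a unit in $V$, the products can be chosen
commutative.
\end{st}

\noindent\textbf{Proof.} Strickland \cite[\S3]{St} shows that $R/\pi^{r}$ has
products, that all of them are associative and unital, and that $\partial_{r}$
satisfies the Leibniz rule for each. He also shows that the obstruction to
multiplicativity of $R/\pi^{r+1}\to R/\pi^{r}$ is an element of $R^{*}/\pi^{r}$,
and that changing the product on the source alters it by the image of an
arbitrary element of $R^{*}/\pi^{r+1}$ of that degree. So we can choose compatible
products by induction on $r$, and smash them with the product of $h$. If $2$ is a
unit in $V$, replace $R$ by $R[1/2]$. The commutative products are then unique
and compatible, by the same reference.

The first formula follows from the unit property. The second formula and the
identity $\beta_{r+1}\tau=\beta_{r}$ come from the maps of cofiber sequences. For
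the third, consider the two maps $R/\pi^{r}\wedge_{R}R/\pi^{r+1}\to R/\pi^{r+1}$
which induce $\tau(u)v$ and $\tau(u\bar{v})$. They agree on the bottom cell. The
two middle cells are odd and the target has even homotopy, so their difference
factors through the top cell. A map from that cell to $R/\pi^{r+1}$ lifts to $R$,
and is therefore killed by $\beta_{r+1}$.\eop

We fix such products, commutative in the case just mentioned.

\subsection{The Koszul filtration}

Let $Q$ and $Q_{i}$ be the $E_{\infty}$ rings of $R$-valued cochains on $X$ and on
the circle bundle of $\xi_{i}$. The Thom isomorphism gives a cofiber sequence
$\Sigma^{-2}Q\xrightarrow{\omega_{i}}Q\to Q_{i}$. The space $G$ is the fiber product
of these circle bundles over $X$. Applying the same cofiber sequence to one
circle at a time identifies $Q_{1}\wedge_{Q}\cdots\wedge_{Q}Q_{n}$ with the
$R$-valued cochains on $G$.

Filter the algebra $Q_{i}$ by placing $Q$ in filtration $0$ and $Q_{i}$ in all
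positive filtrations. Give the smash product the product filtration, and smash
it over $R$ with $F=h$ or $F=h_{r}$. We obtain a multiplicative filtration
$\Phi_{0}\to\cdots\to\Phi_{n}$ with $\pi_{*}\Phi_{n}=F^{*}(G)$. The homotopy of
$\Phi_{i}/\Phi_{i-1}$ is the part of $K_{F}=K\otimes_{V}F^{*}$ in fiber degree $i$,
where $\lambda_{j}$ generates $Q_{j}/Q$. Hence there is a spectral sequence
\begin{equation}\label{ss}
E^{1}=K_{F},\qquad E^{2}=H(K_{F})\Longrightarrow F^{*}(G),
\end{equation}
in which $d^{s}$ lowers the fiber degree by $s$. It is $R^{*}$-linear, hence
$V$-linear.

Say that $u\in F^{*}(G)$ has \textsl{leading term} $z\in H_{i}(K_{F})$ if $u$ comes
from an element of $\pi_{*}\Phi_{i}$ whose image in $K_{F}$ represents $z$. We
allow $z=0$. Leading terms are permanent cycles, and they are compatible with
products, reductions and $\tau$.

\begin{st}{Lemma 3.2}
If $u\in h_{r}^{*}(G)$ has leading term $z\in H_{i}(K/\pi^{r})$, then
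$\beta_{r}(u)$ has leading term $\beta_{r}(z)\in H_{i-1}(K)$.
\end{st}

\noindent\textbf{Proof.} This is the usual geometric boundary argument. Let
$\Phi$ be the filtration for $h$, and suppress suspensions. The dual $D$ of
$R/\pi^{r}$ has two cells, attached by $\pi^{r}$. The class $u$ is represented by a
map $D\to\Phi_{i}$, whose restriction to the bottom cell represents
$\beta_{r}(u)$. The composite to $\Phi_{i}/\Phi_{i-1}$ factors through the top cell,
by a chain $\tilde{z}\in K_{i}$ whose reduction represents $z$. Complete this
square to a map of cofiber sequences. We get a lift $w\in\pi_{*}\Phi_{i-1}$ of the
bottom cell such that $\pi^{r}w$ is the boundary of $\tilde{z}$. The image of $w$
in the free module $K_{i-1}$ is therefore $\pi^{-r}d\tilde{z}$. A universal sign is
absorbed in the normalization of $\beta_{r}$.\eop

Every element of $H_{0}(K_{F})$ or $H_{1}(K_{F})$ is a permanent cycle, for
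reasons of fiber degree. Since $\pi_{*}\Phi_{0}$ is even, an element of
$H_{1}(K_{F})$ is the leading term of a unique odd class. We thus have a
canonical map
\begin{equation}
\kappa:H_{0}(K_{F})\oplus H_{1}(K_{F})\to F^{*}(G).
\end{equation}
It is $\A$-linear and commutes with reductions, $\tau$ and $\beta_{r}$. The image
of $H_{0}$ is central, since it consists of fractions of even classes coming from
$R^{*}(G)$. For $x\in H_{1}(K_{F})$ the even class $\kappa(x)^{2}$ has leading
term $x\wedge x=0$. It therefore lies in filtration $1$, and by parity in
$\kappa(H_{0})$.

\hd{Proof of Theorem A}By Corollary 2.5, $H(K)$ is the direct sum of a free
module with a basis of elementary elements $z$, and of cyclic modules
$V/\pi^{r}$ generated by elements $\beta_{r}(u)$ with $u$ elementary. Write each
$z$ and $u$ as a polynomial in classes of fiber degrees $0$ and $1$, and apply
$\kappa$ to the factors. This gives classes $\tilde{z}\in h^{*}(G)$ and
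$\tilde{u}\in h_{r}^{*}(G)$ with leading terms $z$ and $u$. By Lemma 3.2,
$\beta_{r}(\tilde{u})$ has leading term $\beta_{r}(u)$. So $H(K)$ is spanned by
permanent cycles, and \eqref{ss} degenerates at $E^{2}$ for $F=h$.

Since $\pi^{r}\beta_{r}(\tilde{u})=0$, the assignment
\begin{equation}\label{iso}
z\mapsto\tilde{z},\qquad\beta_{r}(u)\mapsto\beta_{r}(\tilde{u})
\end{equation}
defines a $V$-linear map $H(K)\to h^{*}(G)$. It induces the identity on the
associated graded modules, so it is an isomorphism. Now \eqref{main} follows
from Corollary 2.5 iii).

If $V$ has characteristic $0$, then $\A$ becomes a finite local Hopf algebra of
characteristic $0$ over the graded fraction field of $V$. Hence $\ell=1$.\eop

By Theorem A and the universal coefficient sequences, $h_{r}^{*}(G)$ and
$H(K/\pi^{r})$ have the same length. So \eqref{ss} degenerates for $F=h_{r}$ too.
Thus $\kappa$ is injective in all cases, which justifies the inclusions of
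Section 1.3.

\section{The structure of the ring $h^{*}(G)$}

\subsection{The presentation}

\noindent\textbf{Proof of Theorem C.} Let $U$ be the algebra with the stated
presentation, and write $H=h^{*}(G)$. The map $\kappa$ extends to ring maps
$L\to H$ and $L_{r}\to h_{r}^{*}(G)$, which commute with reductions and with
$\partial_{r}$. Send $\C_{r}(u)$ to $\beta_{r}(\kappa u)$. Relations i) and iii) hold
by Lemma 3.1, and ii) holds by Lemma 3.2. Relations iv) are the first formula of
Lemma 3.1 with $a$ or $b$ equal to $\beta_{s}(\kappa v)$. We obtain a homomorphism
$\varphi:U\to H$, which is onto by \eqref{iso}.

Fix $\pi$. For $0\leq r\leq r_{\pi}$ let $U_{r}\subset U$ be the span of the
$\C_{s}(u)$ with $s\leq r$, so that $U_{0}=0$. It is killed by $\pi^{r}$, hence
annihilates the symbols of the other primes. By i) and iv) it is a two-sided
ideal. The module $H(K)[\pi^{r}]$ is spanned by the elements
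$\pi^{\max(0,s-r)}\beta_{s}(u)$ with $u$ elementary and $s\leq r_{\pi}$. From this,
relations ii) and iii), and \eqref{iso}, we get
\begin{equation}\label{Ur}
\varphi(U_{r})=H[\pi^{r}],\qquad
\A[\pi^{r}]\text{ and }M[\pi^{r}]\text{ map into }U_{r}.
\end{equation}

We now bound the length of $U_{r}/U_{r-1}=L_{r}/N$, where
$N=\{u:\C_{r}(u)\in U_{r-1}\}$. By i), iii) and \eqref{Ur}, the submodule $N$
contains the right ideal generated by
\begin{equation}\label{ker}
\pi,\qquad\overline{\A[\pi^{r-1}]},\qquad\overline{M[\pi^{r-1}]},\qquad\tau M_{r-1}.
\end{equation}
Since $\C_{r}(1)=0$, relations i) and iv) with $u=1$ show that $N$ also contains
\begin{equation}\label{cyc}
\overline{L}\qquad\text{and}\qquad\overline{\partial_{s}L_{s}}\quad(r\leq s\leq r_{\pi}).
\end{equation}

Filter $L_{r}$ by word length in $M_{r}$. The associated graded module of
$L_{r}/N$ is a quotient of the exterior algebra of $M_{r}$ over $\A/\pi^{r}$. By
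\eqref{B} and Theorem 2.4, dividing this exterior algebra by the ideal generated
by \eqref{ker} gives exactly $B^{r}$. By Corollary 2.5, the top terms of the
elements \eqref{cyc} span the image of $H(K)$ in $B^{r}$; the generators
$\beta_{s}(u)$ with $s<r$ map to zero there. Finally, by \eqref{B} the map
$\beta_{r}$ identifies the quotient of $B^{r}$ by this image with
$H(K)[\pi^{r}]/H(K)[\pi^{r-1}]$. Using Theorem A we conclude that
\[
\operatorname{length}U_{r}/U_{r-1}\leq\operatorname{length}H[\pi^{r}]/H[\pi^{r-1}].
\]
With \eqref{Ur}, this shows that $\varphi$ maps $U_{r}$ isomorphically onto
$H[\pi^{r}]$. Hence the ideal $U'=\bigoplus_{\pi}U_{r_{\pi}}$ maps isomorphically
onto $\Tors H$.

The ring $U/U'$ is a quotient of $L$, in which $\Tors\A$ and $\Tors M$ vanish by
\eqref{Ur}. Localize at any prime $\pi$. By Theorem 2.4 for large $r$ and
Nakayama's lemma, $M/\Tors$ is generated over $\A$ by $n$ elements. The relations
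of $L$ then show that $U/U'$ is spanned over $V$ by $2^{n}\ell$ elements. It maps
onto $H/\Tors$, which is free of that rank, so this map is an isomorphism. As
$\pi$ was arbitrary, $\varphi$ is an isomorphism.\eop

A short list of generators, of the same shape as in \cite{D}, can be extracted.

\begin{st}{Corollary 4.1}
For each $\pi$ and $r\leq r_{\pi}$, let $\theta_{1},\ldots,\theta_{n}\in M_{r}$ lift a
basis of $B^{r}_{1}$. Then $\Tors h^{*}(G)$ is spanned over $\A$ by the classes
$\C_{r}(\prod_{i\in I}\theta_{i})$, $I\subseteq\{1,\ldots,n\}$. If $V$ has
characteristic $0$ and $\rho_{1},\ldots,\rho_{n}\in M$ lift a basis of $M/\Tors$,
then the square-free monomials in the $\rho_{i}$ are a basis of $h^{*}(G)/\Tors$.
\end{st}

\noindent\textbf{Proof.} In \eqref{iso} one may take the $u$ to be $\A$-linear
combinations of square-free monomials in the $\theta_{i}$. When $\ell=1$, one may
take the $z$ to be the square-free monomials in the $\rho_{i}$.\eop

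\subsection{The squares in integral cohomology}

Let $h=H\Z$. For odd $p$ the elements of $M_{r}$ have square zero. The remaining
squares are reduced by the next lemma to Steenrod operations on Schubert
classes, which are known \cite{DZ2}.

\begin{st}{Lemma 4.2}
Let $x=[\sum c_{i}\lambda_{i}]$ belong to $M$, or to $M_{r}$ with $p=2$, where
$c_{i}\in H^{2m}(X)$. Let $s_{i}$ be an integral lift of $Sq^{2m-2}c_{i}$. Then
$x^{2}$ is the class of
\[
\tfrac{1}{2}\sum_{i}(c_{i}^{2}\omega_{i}+s_{i}\omega_{i}^{2})\in H^{*}(X).
\]
\end{st}

\noindent\textbf{Proof.} We first show that $x^{2}$ is $\beta_{1}Sq^{2m}x$, reduced
mod $2^{r}$ if $x\in M_{r}$. Represent $x$ by an integral cochain $y$ with
$\delta y=2^{r}w$, taking $w=0$ if $x\in M$. The coboundary formulas for the
$\cup_{i}$ products give
\[
\delta(y\cup_{1}y+2^{r}y\cup_{2}w)\equiv\pm2\,y\cup y\pmod{2^{r+1}},
\]
with equality if $w=0$. The cochain in parentheses reduces mod $2$ to a
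representative of $Sq^{2m}x$. This proves the claim, since $2x^{2}=0$.

Let $\mu_{i}\in H^{2}(X,G)$ be the pullback of the Thom class of $\xi_{i}$. By the
construction of $\kappa$, the coboundary $\delta:H^{*}(G;\F_{2})\to
H^{*}(X,G;\F_{2})$ sends $x$ to $\sum c_{i}\mu_{i}$. By the Cartan formula,
$\delta Sq^{2m}x=\sum(c_{i}^{2}+s_{i}\omega_{i})\mu_{i}$. The map $\delta$ is injective
in odd degrees, so $Sq^{2m}x=[\sum(c_{i}^{2}+s_{i}\omega_{i})\lambda_{i}]$. Now apply
$\beta_{1}$.\eop

\section{The integral cohomology groups}

In Sections 5.1 and 5.2 we take $h=H\Z$ and $\pi=p$. As a manifold, $G$ is the
product of its commutator subgroup and a torus. Each circle factor adds a degree
$l_{i}=1$ and multiplies all the counting polynomials in Theorem B by $1+t$. So
we may assume that $G=\widetilde{G}/\Gamma$.

\subsection{The Poincar\'{e} polynomial of $\OO_{r}$}

The ring $\A=\A(G)$ is functorial for homomorphisms that respect maximal tori.
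Its part of weight $1$ is the character group $\widehat{\Gamma}$. For
$\Gamma'\subseteq\Gamma$, the definition shows that $\A(\widetilde{G}/\Gamma')$ is
the quotient of $\A(G)$ by the ideal generated by the characters trivial on
$\Gamma'$. From now on we localize $\A$ at $p$.

Let $\OO'_{r}\subseteq\OO_{r}$ be the Hopf subalgebra generated in weight $1$. By
Borel's structure theorem and \cite{MM}, $\OO_{r}$ is free over $\OO'_{r}$, and
\begin{equation}\label{borel}
\OO'_{r}=\F_{p}[t_{1},\ldots,t_{m}]/\langle t_{1}^{q_{1}},\ldots,t_{m}^{q_{m}}\rangle .
\end{equation}
Here the $t_{i}$ form a basis of $\widehat{\Gamma}/p$, and the $q_{i}\geq1$ are
powers of $p$. The space $\widehat{\Gamma}/p$ is dual to $\Gamma[p]$. Let
$\Gamma'_{r,j}\subseteq\Gamma[p]$ be the annihilator of
$\{\chi:\chi^{p^{j}}=0\text{ in }\OO_{r}\}$. Its dimension is the number of $i$ with
$q_{i}>p^{j}$. Hence $\OO'_{r}$ has Poincar\'{e} polynomial
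$\prod_{j}[p^{j},p]^{\dim\Gamma'_{r,j}}$.

\begin{st}{Lemma 5.1}
The algebra $\OO_{1}$ has Poincar\'{e} polynomial $P_{1}(q)$.
\end{st}

\noindent\textbf{Proof.} We have $\OO_{1}/\langle t_{i}\rangle=\A(\widetilde{G})/p$,
with polynomial $\widetilde{P}(q)$. By freeness it suffices to prove
$\Gamma'_{1,j}=\Gamma_{1,j}$. Let $0\neq\gamma\in\Gamma[p]$. Again by freeness,
$\OO'_{1}/\langle\gamma^{\perp}\rangle$ embeds in
$\A(\widetilde{G}/\langle\gamma\rangle)/p$. So $\gamma\in\Gamma'_{1,j}$ if and only
if the generator of weight $1$ of the latter ring has nonzero $p^{j}$-th power.
This condition does not depend on $\Gamma$, so we may test it with
$\Gamma=\prod\langle\gamma_{i}\rangle$. In that case Lemma 1.2 iii) gives
\eqref{borel} with $q_{i}=p^{a(\gamma_{i})}$, and the condition reads
$j<a(\gamma)$.\eop

\begin{st}{Lemma 5.2}
For $r\geq2$ we have $\OO_{r}=\OO'_{r}$.
\end{st}

\noindent\textbf{Proof.} Take $t_{i},q_{i}$ as in \eqref{borel} for $r=1$, and lift
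the $t_{i}$ to $\A$. Then $\A/\langle t_{i}\rangle=\A(\widetilde{G})$, and
$t_{i}^{q_{i}}=pu_{i}$ for some $u_{i}\in\A$. Let $y\in\A$ lift one of the
generators of Lemma 1.2 ii). Then $py=\sum t_{i}z_{i}$, so $(z_{i})$ is a syzygy of
the $t_{i}$ in $\OO_{1}$. Since $\OO_{1}$ is free over the ring \eqref{borel}, we can
write
\[
z_{i}=\sum_{j}w_{ij}t_{j}+t_{i}^{q_{i}-1}w_{i}+pz'_{i}
\]
with homogeneous coefficients and $(w_{ij})$ alternating. It follows that
\[
y'=y-\sum u_{i}w_{i}-\sum t_{i}z'_{i}
\]
is killed by $p$. The weight of $y$ is not a power of $p$, so each $w_{i}$ and
$z'_{i}$ is zero or has positive weight. Thus $y'\equiv y$ modulo decomposables,
and $\A$ is generated by the $t_{i}$ and the $y'$. The $y'$ vanish in $\OO_{r}$ for
$r\geq2$.\eop

\begin{st}{Lemma 5.3}
For $r\geq2$ we have $\Gamma'_{r,j}=\Gamma_{r,j}$. Hence $\OO_{r}$ has
Poincar\'{e} polynomial $P_{r}(q)$.
\end{st}

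\noindent\textbf{Proof.} Let $\gamma\in\Gamma'_{r,j}$. The characters killed by
$p^{r-1}$ vanish in $\OO_{r}$, so $\gamma\in p^{r-1}\Gamma$. Suppose that some
$\gamma_{i}\neq0$ has $e=e(\gamma_{i})<r+j$. Since $\gamma_{i}$ is divisible by
$p^{r-1}$, we have $e\geq r\geq2$, and hence $j\geq1$. By Table 2, either
$G_{i}=SU(N)$, or $G_{i}=Spin(4m+2)$ and $p=r=2$. Let $\chi$ be the central
character of the standard or of a half-spin representation, respectively. Then
$\chi(\gamma)\neq0$. We get a contradiction by showing that
$p^{r-1}\chi^{p^{j}}=0$ in $\A$.

For $SU(N)$ the elementary symmetric functions of the weights vanish in
$H^{*}(X)$, so $\binom{N}{s}\chi^{s}=0$ for $s\geq1$. For $s=p^{e-r+1}\leq p^{j}$
the coefficient has valuation $r-1$, as required. For $Spin(4m+2)$ let
$\pm\varepsilon_{a}$ be the weights of the vector representation, and put
$\sigma=\frac{1}{2}\sum\varepsilon_{a}$. The Weyl invariant
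$\frac{1}{2}\sum\varepsilon_{a}^{2}=2\sigma^{2}-\sum_{a<b}\varepsilon_{a}\varepsilon_{b}$
vanishes in the torsion free ring $H^{*}(X)$. In $\A$ we have $\sigma=\chi$,
$\varepsilon_{a}=2\chi$ and $4\chi=0$. Hence $2\chi^{2}=0$, as required.

Conversely let $0\neq\gamma\in\Gamma_{r,j}$, and write $\gamma=p^{r-1}\delta$ with
$\delta\in\Gamma$ of order $p^{r}$. Regard the values $\chi(\delta)$ as elements of
$\Z/p^{r}$. We claim that there is a ring map
\begin{equation}\label{test}
\A\to(\Z/p^{r})[t]/\langle t^{p^{j}+1}\rangle,\qquad\chi\mapsto\chi(\delta)t .
\end{equation}
Such a map induces $\OO_{r}\to\F_{p}[t]/\langle t^{p^{j}+1}\rangle$. Then
$\chi^{p^{j}}=0$ in $\OO_{r}$ forces $p\mid\chi(\delta)$, that is, $\chi(\gamma)=0$.
So the claim gives $\gamma\in\Gamma'_{r,j}$.

For $j=0$ the claim is clear: send all weights $\geq2$ to zero. Let $j\geq1$. Then
$e(\gamma)\geq3$, so $\gamma_{i}=0$ unless $G_{i}$ is special unitary. We reduce to
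the case in which all factors are special unitary. For this, note that every
nontrivial central element of $G_{i}$ is the image of a central element of the
same order under a homomorphism from a product of special unitary groups:

\begin{itemize}
\item for $Sp(N)$ use the diagonal $Sp(1)$, and for $-1\in Spin(N)$ use $Spin(3)$;
\item for the other central elements of $Spin(4m)$, map $SU(2)$ diagonally into
$Spin(4)^{m}$, choosing a suitable simple factor in each copy;
\item for order $4$ in $Spin(4m+2)$, use $Spin(6)\times Spin(4m-4)$ and the
previous case;
\item for $E_{6}$ use $SU(3)^{3}$, and for $E_{7}$ the principal $SU(2)$.
\end{itemize}

\noindent By functoriality we may therefore assume that
$G=(\prod SU(N_{i}))/\langle\delta\rangle$, where $\nu_{p}(N_{i})\geq r+j$ whenever
$\gamma_{i}\neq0$. Let the integer $c_{i}$ represent the value at $\delta$ of the
standard central character of $SU(N_{i})$. Then $p^{r}\mid N_{i}c_{i}$, and Borel's
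presentation of $H^{*}(X)$ gives
\[
\A=\Z_{(p)}[t]\big/\bigl\langle p^{r}t,\ \tbinom{N_{i}}{s}c_{i}^{s}t^{s}\ (s\geq1)\bigr\rangle .
\]
We need $p^{r}$ to divide
$\binom{N_{i}}{s}c_{i}^{s}=\binom{N_{i}-1}{s-1}\frac{N_{i}}{s}c_{i}^{s}$ for
$1\leq s\leq p^{j}$. If $\gamma_{i}\neq0$, then $\nu_{p}(N_{i}/s)\geq r$. If
$\gamma_{i}=0$, then $p\mid c_{i}$, so $c_{i}^{s-1}/s$ is $p$-integral, and
$p^{r}\mid N_{i}c_{i}$ suffices. This proves \eqref{test}. The last assertion of the
lemma follows from Lemma 5.2.\eop

\subsection{The closed formula}

\noindent\textbf{Proof of Theorem B.} Give each $\lambda_{i}$ weight $1$. An
element of weight $w$ and fiber degree $i$ then has degree $2w-i$, and all the
$\partial_{r}$ preserve weights. Let $d_{r,1},\ldots,d_{r,n}$ be the weights of a
basis of $B^{r}_{1}$. In each weight, the Euler characteristic with respect to the
fiber degree is the same for $B^{r}$ as for $B^{0}$. For $B^{0}$ its generating
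function is $\prod(1-q^{l_{i}})$, because $X$ has Poincar\'{e} polynomial
$\prod(1-q^{l_{i}})/(1-q)^{n}$. For $B^{r}$ it is $P_{r}(q)\prod(1-q^{d_{r,i}})$, by
Theorem 2.4 and Lemmas 5.1 and 5.3. This proves \eqref{euler}, which determines
the $d_{r,i}$.

It follows that $b_{r}(t)$ is the Poincar\'{e} polynomial of $B^{r}$ by degree. A
summand $\Z/p^{r}$ of $H(K)$ in degree $k$ contributes $t^{k-1}+t^{k}$ to
$b_{r}-b_{r+1}$, and the other summands contribute nothing. Theorem A now gives
\eqref{count}.\eop

\hd{Example 5.4}For $G=PSO(4m+2)$ and $p=2$ we have $P_{2}=1+q$ and $P_{3}=1$. So
there are $2^{2m}$ summands $\Z/4$, with degrees counted by
\[
t^{2}(1+t^{4m+1})\prod_{i=2}^{2m}(1+t^{4i-1}).
\]
For $m=1$, where $G=PU(4)$, these degrees are $2,7,9,14$, and the summands $\Z/2$
are counted by $t^{4}(1+t)(1+t^{2})(1+t^{5})$.\eop

\subsection{Other theories}

Theorem A reduces the additive problem for any principal theory to the single
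module $\A$. We give two instances.

\hd{Example 5.5}Let $h=KU$ and $G=\widetilde{G}/\Gamma$. By \cite{P1}, $K^{0}(X)$
is $R(\widetilde{T})\otimes_{R(\widetilde{G})}\Z$, where $R(-)$ is the
representation ring. So $\A$ is, in degree $0$, the quotient of
$\Z[\widehat{\Gamma}]$ by the elements $\dim\rho\cdot(\chi_{\rho}-1)$. Here $\rho$
runs through the irreducible representations of $\widetilde{G}$, and $\Gamma$ acts
in $\rho$ by $\chi_{\rho}$.

Let $\Gamma^{(r)}\subseteq\Gamma$ be the common kernel of the $\chi_{\rho}$ with
$p^{r}\nmid\dim\rho$. The kernels $I_{r}$ of $R(\Gamma)\to R(\Gamma^{(r)})$ form an
increasing chain of direct summands, and at $p$ the ideal of relations is
$\sum_{r\geq1}p^{r-1}I_{r}$. Hence $K^{0}(G)\oplus K^{1}(G)$ has rank $2^{n}$, and
its number of summands $\Z/p^{r}$ is
\[
2^{n-1}\bigl(|\Gamma^{(r)}|-|\Gamma^{(r+1)}|\bigr).
\]

\hd{Example 5.6}Let $h=k(m)$ and $G=SU(N)/(\Z/p^{s})$, and put $a=\nu_{p}(N)$. Then
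$\A$ is the quotient of $V[[x]]$ by the series $[p^{s}](x)$ and the elements
$\binom{N}{i}x^{i}$. That is,
\[
\A=\F_{p}[v_{m},x]/\langle x^{p^{a}},\,v_{m}^{b}x^{p^{ms}}\rangle,\qquad
b=\frac{p^{ms}-1}{p^{m}-1}.
\]
So $k(m)^{*}(G)$ is free if $a\leq ms$. Otherwise it has rank $2^{N-1}p^{ms}$, and
its torsion consists of $2^{N-2}(p^{a}-p^{ms})$ copies of $V/v_{m}^{b}$.\eop

\section{Historical remarks}

\noindent\textbf{Remark 6.1.} Kac \cite{K} derived the mod $p$ cohomology of $G$
from its mod $p$ Chow ring. The case $h=H\Z$, $r=1$ of Theorem 2.4 and of
\eqref{euler} is essentially his, as is the use of the Hopf structure on the Chow
ring. For other oriented theories this Hopf structure is studied by Petrov and
Semenov \cite{PS}. Browder \cite{Br} exploited the Hopf algebras in the Bockstein
spectral sequence of an $H$-space. Lemma 2.3 is a basic example in the theory of
quasi-complete intersections \cite{AHS}. The step taken here is to apply that
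lemma to each successive page, starting from the flag manifold.

\hd{Remark 6.2}The additive isomorphism $H^{*}(G;\Z)\cong H(K)$ was conjectured by
Kac and Marlin. It was proved for simply connected groups by Duan and Zhao
\cite{DZ1}, and is stated for all compact connected groups in \cite{D2,D3}. For
integral cohomology, the new part of Theorem A is thus the formula \eqref{main}.

Besides the simply connected groups, integral rings were computed for $SO(N)$ by
Pittie \cite{P2}, and for $PU(N)$, $PSp(N)$ and the adjoint forms of $E_{6}$ and
$E_{7}$ by Duan \cite{D2,D3}. The map $\kappa$, and the idea of generating the
torsion by Bocksteins of products of classes of fiber degree $1$, are taken from
\cite{D,DZ1}.

In $K$-theory, Hodgkin \cite{Ho} settled the case of torsion free fundamental
group, and Held and Suter \cite{HS} that of $SO(N)$. For the Morava $K$-theories
of exceptional and projective groups, and the occurrence of higher
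$v_{m}$-torsion, see \cite{HMNS} and its references.

\hd{Remark 6.3}Formula \eqref{main} does not extend to all complex oriented
theories. It already fails for connective $K$-theory, where $V=\Z[u]$, and
$G=G_{2}$. Here $\A=V\oplus\A^{+}$, with $\A^{+}/u=\Z/2$ by Lemma 1.2 and
$\A^{+}[u^{-1}]=0$ by Example 5.5. So $\A^{+}$ is finite and nonzero. The module
$H_{2}(K)$ has rank $1$ and contains the class of a point times
$\lambda_{1}\lambda_{2}$, so it is a direct summand of $K_{2}$. Hence $K_{1}/dK_{2}$
has projective dimension at most $1$, and has no nonzero finite submodule. Since
$n=2$, the spectral sequence \eqref{ss} degenerates by parity. The largest finite
submodule of $ku^{*}(G_{2})$ is therefore one copy of $\A^{+}$, and not two.

We have not determined $MU^{*}(G)$. Also, the squares entering Theorem C have been
evaluated only for integral cohomology and for commutative theories in which $2$
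is a unit. For the other principal theories they remain an input of the
presentation.

\begin{thebibliography}{99}

\bibitem{AHS} L. Avramov, I. Henriques and L. \c{S}ega, Quasi-complete
intersection homomorphisms, Pure Appl. Math. Q. 9 (2013), 579--612.

\bibitem{BB} P. Baum and W. Browder, The cohomology of quotients of classical
groups, Topology 3 (1965), 305--336.

\bibitem{Br} W. Browder, Torsion in $H$-spaces, Ann. of Math. 74 (1961), 24--51.

\bibitem{D} H. Duan, Schubert calculus in Lie groups, arXiv:2307.13904.

\bibitem{D2} H. Duan, Schubert calculus and cohomology of Lie groups. Part II.
Compact Lie groups, arXiv:1502.00410.

\bibitem{D3} H. Duan, The cohomology of projective unitary groups,
arXiv:1710.09222.

\bibitem{DZ1} H. Duan and X. Zhao, Schubert calculus and cohomology of Lie
groups. Part I. 1-connected Lie groups, arXiv:0711.2541.

\bibitem{DZ2} H. Duan and X. Zhao, A unified formula for Steenrod operations in
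flag manifolds, Compos. Math. 143 (2007), 257--270.

\bibitem{G} A. Grothendieck, Torsion homologique et sections rationnelles,
S\'{e}minaire C. Chevalley, 1958, expos\'{e} 5.

\bibitem{HS} R. Held and U. Suter, Die Bestimmung der unit\"{a}ren $K$-Theorie von
$SO(n)$ mit Hilfe der Atiyah--Hirzebruch-Spektralreihe, Math. Z. 122 (1971),
33--52.

\bibitem{Ho} L. Hodgkin, On the $K$-theory of Lie groups, Topology 6 (1967), 1--36.

\bibitem{HMNS} J. Hunton, M. Mimura, T. Nishimoto and B. Schuster, Higher $v_{n}$
torsion in Lie groups, J. Math. Soc. Japan 50 (1998), 801--818.

\bibitem{IKT} K. Ishitoya, A. Kono and H. Toda, Hopf algebra structure of mod 2
cohomology of simple Lie groups, Publ. RIMS 12 (1976), 141--167.

\bibitem{K} V. Kac, Torsion in cohomology of compact Lie groups and Chow rings of
reductive algebraic groups, Invent. Math. 80 (1985), 69--79.

\bibitem{MM} J. Milnor and J. Moore, On the structure of Hopf algebras, Ann. of
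Math. 81 (1965), 211--264.

\bibitem{PS} V. Petrov and N. Semenov, Hopf-theoretic approach to motives of
twisted flag varieties, Compos. Math. 157 (2021), 963--996.

\bibitem{P1} H. Pittie, Homogeneous vector bundles on homogeneous spaces,
Topology 11 (1972), 199--203.

\bibitem{P2} H. Pittie, The integral homology and cohomology rings of $SO(n)$ and
$Spin(n)$, J. Pure Appl. Algebra 73 (1991), 105--153.

\bibitem{St} N. Strickland, Products on $MU$-modules, Trans. Amer. Math. Soc. 351
(1999), 2569--2606.

\bibitem{W} W. Waterhouse, Introduction to affine group schemes, Springer, 1979.

\end{thebibliography}

\end{document}
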